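\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\1{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\sbt{\subset}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
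\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Bounded common fundamental domains for several lattices]
{Bounded measurable common fundamental domains for several lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that (i) finitely many lattices of the same volume in $\R^d$ have a bounded Borel common fundamental domain, provided that any two of them generate a group of rank at least $d+2$ and any three a group of rank at least $d+3$; and (ii) there are four rotated copies of $\Z^2$, any two of which meet only at the origin, that have no bounded measurable common fundamental domain. Thus trivial pairwise intersections are sufficient in dimensions three and higher, but not in the plane. The domain in (i) is first constructed on each orbit of the group generated by the lattices, and is then made Borel.
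\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A set $E \sbt \R^d$ is a \emph{fundamental domain} of a lattice $L$ if it meets every coset of $L$ in exactly one point. If $E$ is measurable then its measure is the volume of $L$. Hence several lattices can share a measurable fundamental domain only if they have the same volume.

The best known problem about common fundamental domains is due to Steinhaus, who asked for one that serves all the rotated copies of $\Z^2$. Such a set was constructed by Jackson and Mauldin \cite{JM02}, while Croft \cite{Cro82} and Beck \cite{Bec89} had shown that it cannot be both bounded and measurable. The problem for finitely many lattices goes back to Kolountzakis \cite{Kol97}. For generic lattices he found one common fundamental domain which is measurable, and another one which is bounded. The two properties were recently obtained together for two lattices \cite{GK26}, \cite{Spy26}. The subject of this paper is the case of three or more lattices, which has remained open.

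We start from an idea used by Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL25} in the study of bounded remainder sets and cut-and-project sets. They solve a matching problem separately on each orbit of a finitely generated group of translations, with uniform bounds but with no regard to measurability. A measurable solution is then supplied by the measurable Hall's theorem of Cie\'sla and Sabok \cite{CS22}. The latter theorem is also the tool of \cite{Spy26}.

A common fundamental domain of $N$ lattices is a perfect matching in an $N$-partite hypergraph, whose vertices are the cosets of the lattices and whose edges are the points of $\R^d$. For $N \ge 3$ neither Hall's theorem nor its measurable version applies. We nevertheless carry out the same two steps. In place of Hall's condition we verify that the solutions on an orbit can be glued to each other across a layer of bounded width, and we show that this yields a Borel solution. Some condition of this kind is needed: we give examples with uniformly bounded solutions on all the orbits and no bounded measurable solution.

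\subsection{}
The paper is organized in the following way.

Section \ref{s:prelim} is preliminary. It introduces the gluing condition, and proves that this condition allows one to pass from orbits to Borel sets.

In Section \ref{s:main} we prove that lattices of the same volume have a bounded Borel common fundamental domain if any two of them generate a group of rank at least $d+2$, and any three a group of rank at least $d+3$ (Theorem \ref{thm:main}). This covers almost every finite family in each dimension $d \ge 2$.

In Section \ref{s:neg} we show that $d+3$ cannot be lowered to $d+2$, by exhibiting four rotations of $\Z^2$ with no bounded measurable common fundamental domain (Theorem \ref{thm:rot}). We also give an example consisting of three pairwise incommensurable lattices.

\section{Tiles on orbits and Borel fundamental domains}\label{s:prelim}

\subsection{Orbits, lines and trades}
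Let $L_1, \dots, L_N$, $N \ge 2$, be lattices of volume $1$ in $\R^d$. The group $\Gam = L_1 + \dots + L_N$ is isomorphic to $\Z^D$ for some $D$. Its cosets are called \emph{orbits}. The cosets of $L_i$ are called \emph{$L_i$-lines}, or simply \emph{lines}.

We fix a basis of $\Gam$ and give each orbit the corresponding $\ell^1$ metric. The words ``distance'' and ``diameter'' refer to this metric, and $S^r$ is the set of points within distance $r$ of $S$. On the other hand, $|x|$ is the Euclidean norm and $B_r = \{x : |x| \le r\}$. Note that a line meets $B_r$ in a set of diameter $O(r)$.

All functions on $\R^d$ or on an orbit are assumed to vanish outside some $B_r$. For such a function $\varphi$, we let $\pi_i \varphi$ assign to each $L_i$-line the sum of $\varphi$ over that line. A \emph{multiset} is a function with nonnegative integer values. Its points are counted with multiplicity.

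Let $Y$ be a coset of a finite index subgroup of $\Gam$. A \emph{$k$-tile over $Y$} is a multiset whose sum is $k$ on every line meeting $Y$, and $0$ on the other lines. Thus $E$ is a common fundamental domain if and only if its restriction to each orbit is a $1$-tile over that orbit.

A \emph{trade} is a finitely supported real function on an orbit, all of whose line sums vanish. We call $\varphi$ a \emph{sum of trades of size $t$} if $\varphi = \sum u_\al$, where $\{u_\al\}$ is a locally finite family of trades, each supported in a subset of $B_t$ of diameter at most $t$, and $\sum |u_\al| \le t$ everywhere. If the $u_\al$ are integer valued we speak of \emph{integer trades}.

\subsection{Linked multisets}

\begin{definition}
Let $W, W'$ be multisets on an orbit $O$, supported in $B_r$ and having the same line sums. We say that $W$ is \emph{$r$-linked} to $W'$ if for every $S \sbt O$ there is a multiset $W''$ on $O$, supported in $B_r$ and again with the same line sums, such that $W'' = W$ on $S$ and $W'' = W'$ outside $S^r$.
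\end{definition}

\begin{lemma}\label{lem:link}
\leavevmode
\begin{enumerate}
\item Let $W$ be a multiset in $B_r$, and let $\sum u_\al$ be a sum of integer trades of size $r$ whose negative parts satisfy $\sum u_\al^- \le W$. Then $W$ and $W + \sum u_\al$ are $r$-linked, in either order.
\item If $W_j$ is $r$-linked to $W'_j$ for $j = 1,2$, then $W_1 + W_2$ is $r$-linked to $W'_1 + W'_2$.
\item If $W_1$ is $r$-linked to $W_2$, and $W_2$ to $W_3$, then $W_1$ is $O(r)$-linked to $W_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add to $W$ only the trades that vanish on $S$, or, for the opposite order, only those that do not. Part (ii) is immediate.

For (iii), let $r_0 = O(r)$ bound the diameter of $\ell \cap B_r$ for every line $\ell$. Let $V$ equal $W_1$ on $S$ and $W_2$ outside $S^r$. Let $V'$ equal $W_2$ on $S^{r+r_0}$ and $W_3$ outside $S^{2r+r_0}$. There is a multiset equal to $V$ on $S^{r+r_0}$ and to $V'$ outside $S^r$. Each set $\ell \cap B_r$ lies in one of these two regions, so the line sums are correct.
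\end{proof}

\subsection{From orbits to Borel sets}
We use the following theorem of Gao, Jackson, Krohne and Seward \cite{GJKS24}. A proof appears in \cite[Appendix A]{MU17}.

\begin{theorem}\label{thm:toast}
Let $\Z^D$ act freely by Borel maps on a standard Borel space, and let $r \ge 1$. Then the space is covered by a Borel family $\cK$ of nonempty finite sets, each contained in an orbit, such that any two distinct $K, K' \in \cK$ satisfy $K^r \cap K' = \emptyset$, or $K^r \sbt K'$, or $(K')^r \sbt K$.
\end{theorem}

The next proposition takes the place of the measurable Hall's theorem. Gluing along nested regions is a familiar device, see \cite{MU17}, \cite{CM21}.

\begin{proposition}\label{prop:glue}
Suppose that to each $x \in \R^d$ there is assigned a $1$-tile $E_x$ over $x + \Gam$, such that $\{x : x + \gam \in E_x\}$ is Borel for every $\gam \in \Gam$. Suppose also that for some $r \ge 1$, $E_x$ is $r$-linked to $E_{x'}$ whenever $x - x' \in \Gam$. Then $L_1, \dots, L_N$ have a Borel common fundamental domain contained in $B_r$.
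\end{proposition}

\begin{proof}
Let $r_0 \ge r$ bound the diameter of $\ell \cap B_r$ for every line $\ell$. Apply Theorem \ref{thm:toast}, with the constant $3r_0$, to the action of $\Gam$ on $\R^d$. The members of $\cK$ containing a point $y$ form a chain, and we let $K(y)$ be the smallest one. A member containing a point at distance $1$ from $K$ must contain $K$. So there is also a smallest member $K^+$ which properly contains $K$. We call $K^{r_0} \setminus K$ the \emph{collar} of $K$. Distinct members have disjoint collars.

Put $E_K = E_x$, where $x$ is the lexicographically first point of $K$. There is a $1$-tile $J_K \sbt B_r$ which equals $E_K$ on $K$ and $E_{K^+}$ outside $K^{r_0}$. It is specified by a subset of the finite collar subject to finitely many conditions, so it can be chosen in a Borel way. Let $E$ agree with $J_K$ on the collar of each $K$, and with $E_{K(y)}$ at each point $y$ that lies in no collar. This is a Borel subset of $B_r$.

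Let $\ell$ be a line. If $\ell \cap B_r$ meets no collar then $K(y)$ is constant on it, so $E$ agrees on $\ell$ with a single $E_K$. Otherwise $\ell \cap B_r$ meets the collar of some $K$. Then it lies in $K^{2r_0} \sbt K^+$, and it is at distance greater than $r_0$ from every member of $\cK$ which does not contain $K$. Hence $E$ agrees on $\ell$ with $J_K$. In both cases $E$ meets $\ell$ exactly once.
\end{proof}

\section{Bounded Borel common fundamental domains}\label{s:main}

\subsection{}
Let $L_1, \dots, L_N \sbt \R^d$ have the same volume. It was shown in \cite{Kol97} that they have a measurable common fundamental domain if the sum of the dual lattices is direct, and a bounded one if the sum of the lattices themselves is direct. The first domain is in general unbounded, and the second is not claimed to be measurable. The same paper gives three commensurable lattices with no common fundamental domain at all.

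Han and Wang \cite{HW01} proved that for two lattices a measurable domain always exists. Grepstad and Kolountzakis \cite{GK26} proved that it can be taken bounded, see also \cite{Spy26}. Loukaki and Spyridakis \cite{LS26} ask whether a bounded measurable domain exists for three lattices, and settle the case where the sum of the lattices is discrete. For general $N$, bounded support has been achieved when the set is replaced by a function, see \cite{KW99}, \cite{Lai26}. We prove the following.

\begin{theorem}\label{thm:main}
Let $L_1, \dots, L_N \sbt \R^d$ be lattices of the same volume. Suppose that
\begin{equation}\label{eq:rank}
\operatorname{rank}(L_i + L_j) \ge d+2, \qquad \operatorname{rank}(L_i + L_j + L_k) \ge d+3
\end{equation}
whenever the indices are distinct. Then there is a bounded Borel set which meets every coset of every $L_i$ in exactly one point.
\end{theorem}

\begin{corollary}
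Finitely many lattices of the same volume in $\R^d$ have a bounded Borel common fundamental domain in each of the following cases:
\begin{enumerate}
\item $d \ge 2$ and the sum of the lattices is direct;
\item $d \ge 3$ and any two of the lattices meet only at the origin.
\end{enumerate}
\end{corollary}

Case (i) includes almost every finite family of rotations of $\Z^d$.

The rest of the section proves Theorem \ref{thm:main}, with the volumes normalized to be $1$. We first construct $k$-tiles for all large $k$. We then show that a periodic structure modulo a prime $q$ lowers the multiplicity by a factor of at least $2$, so that $n$ primes lower it from at least $2^n$ to $1$. Such a structure requires an origin on each orbit, which cannot be chosen measurably. The main point is that the origin modulo one prime can be changed at a multiplicity polynomial in that prime, while the other $n-1$ primes make an exponentially large multiplicity available.

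Several ingredients are adapted from design theory: integer solutions and trades \cite{GJ73}, Wilson's reduction of multiplicity \cite{Wil74} and his cyclotomic method \cite{Wil72}, and absorption, as in \cite{Kee14}. The rounding of a real solution is analogous to the rounding of flows in \cite{MU17}.

\subsection{Integer solutions}
Identify the group ring $\cR = \Z[\Gam]$ with the finitely supported integer functions on $\Gam$. Let $I_i$ be the kernel of $\cR \to \Z[\Gam/L_i]$. The ideal $J = \bigcap I_i$ consists of the integer trades on $\Gam$. Fix generators $j_1, \dots, j_\nu$ of $J$, and for $g = (g_1, \dots, g_\nu)$ write
\[
\partial g = j_1 * g_1 + \dots + j_\nu * g_\nu .
\]
Viewing $\cR$ as a ring of Laurent polynomials, we include among the generators a Gr\"obner basis of $(J \otimes \Q) \cap \Q[x_1, \dots, x_D]$ for a degree order. The division algorithm then shows that every real trade supported within distance $t \ge 1$ of a point $y$ equals $\partial g$, for some real $g$ supported within distance $O(t)$ of $y$. Fractional parts, taken coordinatewise, are denoted by $\{g\}$.

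\begin{lemma}\label{lem:round}
\leavevmode
\begin{enumerate}
\item If $f : \R^d \to \R$ has bounded support and integer line sums, then $f + \partial g$ is integer valued for some $g : \R^d \to [0,1]^\nu$ with bounded support.
\item There is a constant $C$ such that every integer valued function which is a sum of trades of size $t \ge 2$, is a sum of integer trades of size $t^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence $t_n \ge 2$. Let $\cF_\R$ be the $\cR$-module of all sequences of functions $\varphi_n : \R^d \to \R$ such that, for some $C$ and all $n$, the function $\varphi_n$ is supported in $B_{t_n^C}$ and bounded by $t_n^C$. No measurability is required. Let $\cF_\Z$ be the submodule of integer valued sequences. Then $\cF_\T = \cF_\R / \cF_\Z$ consists of all sequences of $\R/\Z$-valued functions that satisfy the support condition. All $\Tor$ groups are taken over $\cR$.

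\emph{Step 1.} Let $\Delta$ be a sum of some of the $L_i$, and let $d+r$ be its rank. We claim that
\begin{equation}\label{eq:tor1}
\Tor_j(\cF_\T, \Z[\Gam/\Delta]) = 0, \quad j \ne r,
\end{equation}
and that
\begin{equation}\label{eq:tor2}
\Tor_r(\cF_\R, \Z[\Gam/\Delta]) \to \Tor_r(\cF_\T, \Z[\Gam/\Delta]) \quad \text{is onto.}
\end{equation}
These are the homology groups of $\Delta$, and are computed by the Koszul complex of the difference operators along a basis $w_1, \dots, w_{d+r}$ of $\Delta$. Order the basis so that $w_1, \dots, w_d$ generate a lattice $L$.

On both modules the difference operator along $w_1$ is injective, and summation along $w_1$ identifies its cokernel with the corresponding module of functions on $\R^d / \Z w_1$. Indeed, a function with zero sums is the difference of its partial sums, and these obey polynomial bounds. We repeat this for $w_2, \dots, w_d$. We are left with the homology of $\Delta / L \cong \Z^r$, with coefficients in sequences of functions on $\R^d/L$. These are arbitrary in the case of $\cF_\T$, and polynomially bounded in the case of $\cF_\R$.

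The group $\Delta/L$ acts freely on $\R^d / L$. For a free action of $\Z$ on a set, the difference operator on all $\R/\Z$-valued functions is onto, and its kernel consists of the functions on the quotient set. Using this $r$ times gives \eqref{eq:tor1}. The homology in degree $r$ consists of the invariant sequences, so lifting values to $[0,1)$ gives \eqref{eq:tor2}. The case $\Delta = L_i$ also shows that $I_i \cF_\T$ is the kernel of $\pi_i$.

\emph{Step 2.} Say that a module $\cM$ has \emph{type $r$} if it is annihilated by a product of ideals of the form $\ker(\cR \to \Z[\Gam/\Delta])$, where each $\Delta$ is a sum of some of the $L_i$ and has rank at least $d+r$. In this case
\begin{equation}\label{eq:tor3}
\Tor_j(\cF_\T, \cM) = 0, \quad j < r.
\end{equation}
To see this, filter $\cM$ to reduce to a module over one ring $\Z[\Gam/\Delta]$. Write it as a quotient of a free module over this ring, and use \eqref{eq:tor1} and induction on $j$.

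Define $\cC$ by the exact sequence
\begin{equation}\label{eq:exact}
0 \to \cR/J \to \bigoplus_{i=1}^N \cR/I_i \to \cC \to 0 .
\end{equation}
It has generators $e_1, \dots, e_N$ with $I_i e_i = 0$ and $\sum e_i = 0$. For $i \ne j$ let $I_{ij}$ be the product of the $I_k$ with $k \ne i,j$. The submodule $I_{ij} e_i$ is annihilated by $I_i$, and also by $I_j$ since $e_i = -\sum_{k \ne i} e_k$. Hence $\cC' = \sum I_{ij} e_i$ is a quotient of a direct sum $\cP$ of modules of the form $\Z[\Gam/(L_i + L_j)]$.

The image of $e_i$ in $\cC/\cC'$ is annihilated by the product of the ideals $I_i + I_j + I_k$, over all pairs $\{j,k\}$ not containing $i$. This is because a choice of one index from each such pair omits at most one index other than $i$. By \eqref{eq:rank} it follows that $\cC/\cC'$ has type $3$, while $\cC$ and all the submodules of $\cP$ have type $2$.

\emph{Step 3.} Since $\Tor_1(\cF_\T, \cC) = 0$, the sequence \eqref{eq:exact} gives $\bigcap I_i \cF_\T = J \cF_\T$. Taking $t_n = 2$ and applying this to the constant sequence $-f \bmod 1$, we obtain (i).

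Next, by \eqref{eq:tor3} and \eqref{eq:tor1}, each of the maps
\[
\Tor_2(\cF_\T, \cP) \to \Tor_2(\cF_\T, \cC') \to \Tor_2(\cF_\T, \cC) \to \Tor_1(\cF_\T, \cR/J)
\]
is onto. By \eqref{eq:tor1} and \eqref{eq:tor2}, so is $\Tor_2(\cF_\R, \cP) \to \Tor_2(\cF_\T, \cP)$. By naturality, $\Tor_1(\cF_\R, \cR/J)$ maps onto $\Tor_1(\cF_\T, \cR/J)$. The long exact sequence now shows that
\begin{equation}\label{eq:pure}
\cF_\Z \cap J \cF_\R = J \cF_\Z .
\end{equation}

This gives a constant $C$ with the following property. If $g$ is supported in $B_t$ and bounded by $t \ge 2$, and $\partial g$ is integer valued, then $\partial g = \partial g'$ for an integer valued $g'$ supported in $B_{t^C}$ and bounded by $t^C$. For otherwise there would be, for each $n$, a pair $t_n, g_n$ for which $C = n$ fails, contrary to \eqref{eq:pure}.

Finally let $\varphi$ be as in (ii). Grouping the trades according to a point of their support, write $\varphi = \sum_{y \in B_t} u_y$, where $u_y$ is a trade supported within distance $t$ of $y$ and $|u_y| \le t$. Write $u_y = \partial g_y$ with $g_y$ supported within distance $O(t)$ of $y$. Then $u_y - \partial \{g_y\}$ is an integer trade bounded by $O(t)$. The function $g = \sum \{g_y\}$ is supported in $B_{O(t)}$ and bounded by $t^{O(1)}$, and $\partial g$ is integer valued. The previous paragraph applies to $g$ and proves (ii).
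\end{proof}

\subsection{Gadgets}

\begin{definition}
Let $\Sigma$ be a set of $s$ elements. A \emph{gadget of order $s$} is a family $G = (G_c)$, $c \in \Sigma^N$, of finite multisets in $\Gam$, such that for each $i$ the function $\pi_i G_c$ depends only on $c_i$. Its \emph{body} is the multiset $\overline{G} = \sum_{a \in \Sigma} G_{(a, \dots, a)}$.
\end{definition}

Translates of gadgets, their dilates by positive integers, and sums of gadgets of the same order are again gadgets. If $G, G'$ have orders $s, s'$, then the multisets $G_c * G'_{c'}$ form a gadget $G * G'$ of order $ss'$, with body $\overline{G} * \overline{G'}$.

Let $W$ be an $sk$-tile over $Y$. A \emph{labelling} assigns to each point $w$ of $W$ an element $c(w) \in \Sigma^N$, so that on each $L_i$-line meeting $Y$ every value of $c_i$ occurs $k$ times. Labellings exist, since $c_i$ can be chosen separately for each $i$ and each $L_i$-line. Given a labelling we put
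\[
G[W] = \sum_{w \in W} \delta_w * G_{c(w)} .
\]
By the definition of a gadget, for each $L_i$-line $\ell$ we have
\begin{equation}\label{eq:sums}
(\pi_i G[W])(\ell) = k \cdot \# \{ \gam \in \overline{G} : \text{$\ell$ meets $Y + \gam$} \}.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $W, W'$ are $r$-linked $sk$-tiles over $Y$, with any labellings, then $G[W]$ is $r'$-linked to $G[W']$, where $r'$ depends only on $r$ and $G$.
\end{lemma}

\begin{proof}
Let all points of $G$ be within distance $r_1$ of $0$, and let $r_0$ bound the diameters of the sets $\ell \cap B_r$. Given $S$, take $W''$ equal to $W$ on $S^{r_1 + r_0}$ and to $W'$ outside $S^{r_1 + r_0 + r}$. On an $L_i$-line $\ell$, copy the labels $c_i$ from $W$ if $\ell \cap B_r$ meets $S^{r_1}$, copy them from $W'$ if $\ell \cap B_r$ is not contained in $S^{r_1 + 2r_0 + r}$, and choose them freely otherwise. Then $G[W'']$ equals $G[W]$ on $S$ and $G[W']$ outside $S^{2r_1 + 2r_0 + r}$. Its line sums are given by \eqref{eq:sums}.
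\end{proof}

We construct gadgets as follows. Consider arrays $u = (u_{ji})$ over $\Sigma = \Z/s\Z$, indexed by the pairs $j \ne i$ in $\{1, \dots, N\}$. For each $j$ and each possible value of the row $u_j = (u_{ji})_{i \ne j}$, choose a vector $l_{j, u_j} \in L_j$. Let $G_c$ consist of the points
\[
l_{1,u_1} + \dots + l_{N,u_N}, \quad \text{where} \quad \sum_{j \ne i} u_{ji} = c_i \quad (1 \le i \le N).
\]
Modulo $L_i$ such a point does not depend on the row $u_i$. The $i$-th equation does not involve this row, and the other equations determine it uniquely from the remaining rows. Hence $\pi_i G_c$ depends only on $c_i$. We call such gadgets \emph{basic}.

The body of a basic gadget is indexed by the arrays whose column sums are all equal. For each $i$, such an array is determined by its rows other than $u_i$, and these rows are arbitrary. So the body has $s^{(N-1)^2}$ points.

\subsection{Complete residue systems made of gadgets}
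The subspaces $\Q L_i$ of $\Q \Gam$ are distinct, so we may choose $v_j \in L_j$ lying outside $\Q L_i$ for all $i \ne j$. Choose a subgroup $U \sbt \Gam$ of rank $D - d - 1$ which meets each $\Q L_i + \Q v_j$, $i \ne j$, only at $0$. Let $\lam_i : \Gam \to \Z$ be a nonzero homomorphism vanishing on $L_i + U$. Then $\lam_i(v_j) \ne 0$ exactly when $i \ne j$, so no two of the $\lam_i$ are proportional.

For a prime $q$ put $\Lam_q = q \Gam + U$. If $q$ is large, the above linear independences persist modulo $q$. Then $\Gam / \Lam_q \cong \F_q^{d+1}$ and $L_i \cap \Lam_q = q L_i$. Moreover, the images of the $L_i$ in $\Gam/\Lam_q$ are distinct hyperplanes, namely the kernels of the maps $\lam_i \bmod q$.

\begin{lemma}\label{lem:template}
There is an integer $e$ such that for every large prime $q \equiv 1 \pmod e$ there exist gadgets $G^{q,2}$ and $G^{q,3}$, of orders $2$ and $3$, with the following properties. All their points are within distance $O(q)$ of $0$, and each $\lam_i$ maps
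\[
P_q = \overline{G^{q,2}} + \overline{G^{q,3}}
\]
bijectively onto a complete residue system modulo $q$.
\end{lemma}

\begin{proof}
Call a multiset \emph{good} if it is a sum of translates of bodies of basic gadgets of orders $2$ and $3$. It is enough to find a good multiset with the residue property. Indeed, we can afterwards reduce the translation vectors modulo $q\Gam$, and the vectors $l_{j,u_j}$ modulo $qL_j$.

\emph{Step 1.} In a basic gadget take $l_{j,u_j} = t_{j,u_j} v_j$, where $t_{j,0} = 0$ and the other $t_{j,u_j}$ are integer variables. We call its body a \emph{variable body}. It contains the point $0$. For each $i$, the values of $\lam_i$ at its points are distinct linear forms in the variables, because an array is determined by its rows other than $u_i$.

Giving the variables suitable values, we get bodies $A_2, A_3$, of orders $2$ and $3$, on which every $\lam_i$ is injective. Their dilates generate the unit ideal of $\cR$. Otherwise they would all be killed by a ring homomorphism from $\cR$ onto a finite field. But if this field has $m+1$ elements, then the $m$-th dilate of $A_s$ is mapped to $s^{(N-1)^2}$, which cannot vanish for both $s = 2$ and $s = 3$. Hence there is an identity
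\begin{equation}\label{eq:unit}
\delta_0 + \sum_{\al \in I^-} A_\al = \sum_{\al \in I^+} A_\al,
\end{equation}
where $I^-, I^+$ are disjoint finite index sets and each $A_\al$ is a translate of a dilate of $A_2$ or $A_3$.

\emph{Step 2.} Match the points on the two sides of \eqref{eq:unit}. The term $\delta_0$ is matched with a point of $A_{\al_0}$ for some $\al_0 \in I^+$. The other matched pairs are recorded as triples $(y, \al, \beta)$, with $\al \in I^-$, $\beta \in I^+$ and $y \in A_\al \cap A_\beta$.

For each $\al \in I^- \cup I^+$ take a variable body $F_\al$ of order $2$, with its own variables, and let $F'_\al = F_\al - \delta_0$. Put
\[
Z = \sum_{\al \in I^- \cup I^+} A_\al * F'_\al + \sum_{(y,\al,\beta)} \delta_y * F'_\al * F'_\beta .
\]
For all values of the variables both $Z$ and $Z + \delta_0$ are good, since
\begin{align*}
Z &= \sum_{\beta \in I^+} A_\beta * F'_\beta + \sum_{(y,\al,\beta)} \delta_y * F'_\al * F_\beta, \\
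Z + \delta_0 &= \sum_{\al \in I^-} A_\al * F'_\al + \sum_{(y,\al,\beta)} \delta_y * F_\al * F'_\beta + F_{\al_0}.
\end{align*}

For fixed $i$, the values of $\lam_i$ at the points of $Z$ are nonconstant affine forms in the variables. No two of them are proportional. Indeed, each variable can have only one nonzero coefficient, so proportional forms are equal. The linear part of a form tells us which sets $F'_\al$, and which of their points, were used. The constant term then determines the point of $A_\al$.

\emph{Step 3.} Let $Z'$ be obtained by adding to $Z$ several translates $A_2 + y$, the coordinates of each $y \in \Gam$ being new variables. We take enough translates that $e = \# Z'$ exceeds $N \cdot \# Z$. Consider the $Ne$ forms $\lam_i(z)$, $z \in Z'$. A form that comes from one of the added translates is proportional to no other form in this list.

Let $q \equiv 1 \pmod e$ be a large prime and let $H \sbt \F_q^\times$ be the subgroup of index $e$. Any fixed list of $m$ nonconstant, pairwise nonproportional integer affine forms can be made to take values in prescribed cosets of $H$. To see this, restrict the forms to an integer line on which they remain nonconstant and pairwise nonproportional. By Weil's bound for multiplicative character sums \cite[Theorem 5.41]{LN97}, there are $q e^{-m} + O(\sqrt q)$ suitable points on this line.

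We prescribe the cosets so that for each $i$, the $e$ forms $\lam_i(z)$ receive distinct cosets. Take first the forms with $z \in Z$, one proportionality class at a time. A class contains at most one form for each $i$, and the coset of one member determines those of the others. So at most $N \cdot \# Z < e$ choices are excluded. The forms with $z \in Z' - Z$ then receive the unused cosets.

Fix values of the variables that realize these cosets. Represent the elements $\eta \in H$ by integers in $[1,q)$, and let $\eta Z'$ denote the dilate. Each $\lam_i$ maps
\[
(\delta_0 + Z') + \sum_{\eta \in H, \ \eta \ne 1} \eta Z'
\]
bijectively onto a complete residue system, and this multiset is good.
\end{proof}

We call the primes in Lemma \ref{lem:template} \emph{admissible}. Let $\Omega_i$ be the half-open parallelepiped spanned by a basis of $L_i$. Let $z_{q,i}$ be the indicator function of $L_i \cap q \Omega_i$, a system of representatives of $L_i/qL_i$, and put
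\[
z_q = z_{q,1} * \dots * z_{q,N}.
\]
Fix $c_0$ such that $P_q$ and $z_q$ are supported in $B_{c_0 q}$ for all admissible $q$.

\subsection{Tiles of large multiplicity}

\begin{lemma}\label{lem:pull}
There is $\rho \ge 1$ with the following property. For each $x \in \R^d$ there is an integer trade $u_x$ on $x + \Gam$, depending on $x$ in a Borel way, such that $u_x = \delta_x$ outside $B_\rho$, the support of $u_x$ is within distance $O(|x|)$ of $x$, and $\|u_x\|_1 \le (2 + |x|)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $u_x = 0$ if $|x| \le \rho$. Otherwise let $l_i$ be the point of $L_i$ with $-x/(2N) \in l_i + \Omega_i$. For nonempty $A \sbt \{1, \dots, N\}$ let $x_A = x + \sum_{i \in A} l_i$. If $\rho$ is large then $|x_A| \le (1 - \frac1{4N}) |x|$. Define recursively
\[
u_x = \delta_x * (\delta_0 - \delta_{l_1}) * \dots * (\delta_0 - \delta_{l_N}) - \sum_{A \ne \emptyset} (-1)^{\# A} u_{x_A} .
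\]
The first term is a trade. The recursion has depth $O(\log(2+|x|))$, and the bounds follow.
\end{proof}

As in \cite{KW99}, a real solution is provided by a convolution. We take
\[
f = \mu * \1_{\Omega_1} * \dots * \1_{\Omega_N},
\]
where $\mu$ is the uniform probability density on a ball so large that $f > 0$ on $B_\rho$. The function $f$ is continuous and nonnegative, and all its line sums are $1$.

By Lemma \ref{lem:round}(i) there is $g : \R^d \to [0,1]^\nu$, supported in some ball $B_{\rho_0}$, such that $f + \partial g$ is integer valued. We fix $\rho_0$, and call any function with these properties on a union of orbits a \emph{rounding}.

Choose $R \ge \rho + 2c_0$ and an integer $c_1$ so that $f$ is supported in $B_R$, and so that $|\partial g| \le (c_1 - 1) \1_{B_R}$ for every $[0,1]^\nu$-valued $g$ supported in $B_{\rho_0}$. Given a rounding $g$ on an orbit $O$ and a positive integer $M$, consider
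\[
h = f + \partial g, \qquad h_M = Mf + \partial \{Mg\} + c_1 \sum_{x \in O \cap B_R} u_x .
\]
These functions are integer valued and supported in $B_R$, with line sums $1$ and $M$ respectively. The sum over $x$ is uniformly bounded, and it equals $1$ on $B_R \setminus B_\rho$. So we can fix $M$, independently of $O$ and $g$, such that
\begin{equation}\label{eq:pos}
h_M \ge 1 \quad \text{on } O \cap B_R .
\end{equation}
For $k = aM + b$ with $0 \le b < M$, put $W_k = a h_M + b h$. By \eqref{eq:pos} there is a constant $k_1$ such that $W_k$ is a $k$-tile for all $k \ge k_1$. For each fixed $k$, the function $W_k - kf$ is a sum of trades of size $O(1)$.

\subsection{Changing the origin modulo one prime}
Let $q$ be admissible and let $O$ be an orbit. Choose an origin $o \in O$, and a rounding on $O/q$, which is a finite union of orbits. Put $Y = o + \Lam_q$, and write
\[
\varphi^*(y) = \varphi(y/q) \, \1_Y(y), \quad y \in O.
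\]
Since $L_i \cap \Lam_q = qL_i$, the multiset $W_k^*$ is a $k$-tile over $Y$. An $L_i$-line in $O$ meets $Y + \gam$ for exactly one $\gam \in P_q$. Hence by \eqref{eq:sums}, for $k \ge k_1$ and any labellings,
\begin{equation}\label{eq:X}
X = G^{q,2}[W_{2k}^*] + G^{q,3}[W_{3k}^*]
\end{equation}
is a $k$-tile over $O$.

\begin{proposition}\label{prop:prime}
There is a constant $C_0$ with the following property. Let $q$ be admissible and $k \ge q^{C_0}$. For each origin and rounding one can choose the labellings in \eqref{eq:X}, in such a way that any two of the resulting tiles $X, X'$ over the same orbit are $r$-linked, where $r$ depends only on $q$ and $k$.
\end{proposition}

\begin{proof}
The implied constants below do not depend on $q$, $k$, the orbit, the origin or the rounding. We write $\varphi \approx \psi$ if $\varphi - \psi$ is a sum of trades of size $q^{O(1)}$.

Let $k = mM + k_0$ with $k_1 \le k_0 < k_1 + M$. For $s = 2,3$ we have $W_{sk}^* = sm \, h_M^* + W_{sk_0}^*$. Give $m$ of the copies of $h_M^*$ each of the $s$ constant labels $(a, \dots, a)$, and take any labelling of $W_{sk_0}^*$. Then
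\[
X = m X_1 + X_0, \qquad X_1 = P_q * h_M^*, \qquad X_0 = \sum_{s = 2,3} G^{q,s}[W_{sk_0}^*].
\]

\emph{Step 1.} We show that $X_1 \approx M \, P_q * f^*$ and $X_0 \approx k_0 \, P_q * f^*$. We know that $h_M^* \approx Mf^*$ and $W_{sk_0}^* \approx sk_0 f^*$. So it suffices to check that $G[W] \approx s^{-1} \overline G * W$ for $G = G^{q,s}$ and $W = W_{sk_0}^*$.

Let $H_{i,a}$ be the average of $G_c - s^{-1} \overline G$ over all $c$ with $c_i = a$. Then $\pi_j H_{i,a} = 0$ for $j \ne i$, and $\sum_a \pi_i H_{i,a} = 0$. Moreover,
\[
G_c - s^{-1} \overline G - \sum_{i=1}^N H_{i,c_i}
\]
is a trade for every $c$. It remains to observe that for each $L_i$-line, the sum of $\delta_w * H_{i, c_i(w)}$ over the points $w$ of $W$ on that line is a trade too, since all values of $c_i$ occur equally often. All these trades have diameter $O(q)$ and $\ell^1$ norm $O(q)$.

\emph{Step 2.} We show that $P_q * f^* \approx q^{-d-1} P_q * f(\cdot/q)$ on $O$. Since $\1_{q\Omega_i} = z_{q,i} * \1_{\Omega_i}$, we have
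\[
f(\cdot/q) = z_q * f_q, \qquad f_q = q^{-Nd} \mu(\cdot/q) * \1_{\Omega_1} * \dots * \1_{\Omega_N},
\]
and all line sums of $f_q$ are equal. Expanding $\1_Y$ in the characters $\chi$ of $\Gam/\Lam_q$ gives
\[
(P_q * f^*)(y) = q^{-d-1} \sum_\chi \chi(y - o) \, (z_q * \psi_\chi)(y), \qquad
\psi_\chi = \sum_{\gam \in P_q} \overline{\chi(\gam)} \, \delta_\gam * f_q .
\]
The trivial character contributes $q^{-d-1} P_q * f(\cdot/q)$.

A character $\chi \ne 1$ is trivial on at most one of the lattices, because their images are distinct hyperplanes. Choose $i$ such that $\chi$ is nontrivial on $L_j$ for all $j \ne i$. Let $\psi$ be the restriction of $\psi_\chi$ to one $L_i$-line in $O$. We claim that all line sums of $\chi(\cdot - o)(z_q * \psi)$ vanish.

If $\chi$ is nontrivial on $L_j$, then $\pi_j$ kills this function, since $\chi$ sums to zero over the support of $z_{q,j}$. If $\chi$ is trivial on $L_i$, then it factors through $\lam_i \bmod q$, so it sums to zero over $P_q$. In this case $\psi$ has sum zero, and as $\chi(\cdot - o)$ is constant on $L_i$-lines, $\pi_i$ kills the function as well. This proves the claim. The real parts of these functions are trades of diameter $O(q)$, as required.

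The function $P_q * f(\cdot/q)$ involves neither the origin nor the rounding. So if $X' = mX'_1 + X'_0$ comes from another choice, then $X'_j \approx X_j$ for $j = 0,1$. By Lemma \ref{lem:round}(ii),
\begin{equation}\label{eq:diff}
X'_j - X_j \text{ is a sum of integer trades of size } t, \quad j = 0,1,
\end{equation}
for some integer $t = q^{O(1)}$.

\emph{Step 3.} To perform the trades in \eqref{eq:diff} we need spare points throughout $B_t$. We obtain them from copies of $X_1$. Let $\widetilde Y$ be the union of the cosets $Y + \gam$, $\gam \in P_q$. By \eqref{eq:pos} and the choice of $R$, we have $X_1 \ge 1$ on the set $S_q = \widetilde Y \cap B_{(\rho + c_0) q}$.

Every translate of $L_i \cap q\Omega_i$ in $O$ meets $\widetilde Y$ exactly once. Given $y \in O \cap B_\rho$, choose $\gam \in \Gam$ with $y \in \widetilde Y + \gam$. It follows that
\[
w_y = (\delta_y * z_q) \cdot (\1_{\widetilde Y + \gam} - \1_{\widetilde Y})
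\]
is an integer trade. It is supported in $B_{(\rho + c_0)q}$, and $w_y \ge \delta_y$ outside $\widetilde Y$. Therefore, for each $x \in O$,
\[
u_x + \sum_{y \in O \cap B_\rho} |\delta_x(y) - u_x(y)| \, w_y \ge \delta_x \quad \text{outside } S_q .
\]
The left-hand side is a single integer trade, which is negative only at points of $S_q$. Let $u$ be $t$ times the sum of these trades over $x \in O \cap B_t$. By Lemma \ref{lem:pull}, this sum has size $t'$ for some integer $t' = q^{O(1)}$. Put $m_0 = t + t'$. The negative parts of the trades in $u$ add up to at most $t' X_1$, and $m_0 X_1 + u \ge t$ on $O \cap B_t$.

By \eqref{eq:diff} and Lemma \ref{lem:link}(i), consecutive terms of the sequence
\[
X_j + m_0 X_1, \quad X_j + m_0 X_1 + u, \quad X'_j + m_0 X_1 + u, \quad X'_j + m_0 X_1
\]
are $q^{O(1)}$-linked. Thus $X_j$ can be replaced by $X'_j$ in the presence of $m_0$ further copies of $X_1$. The same argument works with $m_0$ copies of $X'_1$.

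Choose $C_0$ so that $k \ge q^{C_0}$ implies $m \ge 2m_0$. Starting from $X$, we replace $X_0$ by $X'_0$, and then replace the copies of $X_1$ by $X'_1$ one at a time. At each stage at least $m_0$ of the other $m-1$ copies are of the same kind. Lemma \ref{lem:link}(ii) and (iii) complete the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
By the prime number theorem for arithmetic progressions, the $n$-th admissible prime $q_n$ is $O(n \log n)$. Fix $n \ge 2$ with
\begin{equation}\label{eq:n}
2^{n-1} \ge \max (k_1, q_n^{C_0}).
\end{equation}
Put $Q = q_1 \cdots q_n$ and $Q_a = Q/q_a$. Let $\Lam$ be the intersection of all the $\Lam_{q_b}$, $1 \le b \le n$, and let $\Lam^a$ be the intersection of those with $b \ne a$. Then $\Gam/\Lam \cong \prod \Gam/\Lam_{q_b}$, and
\begin{equation}\label{eq:crt}
L_i \cap \Lam = Q L_i, \qquad Q_a \Gam \cap \Lam = Q_a \Lam_{q_a}, \qquad Q_a \Gam + \Lam = \Lam^a .
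\end{equation}
For $\sigma \in \{2,3\}^n$, let $G^\sigma$ be the convolution of the dilated gadgets $Q_a G^{q_a, \sigma_a}$, $1 \le a \le n$. Its order is $k(\sigma) = \sigma_1 \cdots \sigma_n$.

Choose an origin $o$ in an orbit $O$, and a rounding on $O/Q$. Let $V_k(y) = W_k(y/Q) \1_{o + \Lam}(y)$, a $k$-tile over $o + \Lam$. With any labellings, put
\begin{equation}\label{eq:E}
E = \sum_{\sigma \in \{2,3\}^n} G^\sigma [V_{k(\sigma)}].
\end{equation}
The sum of the bodies of the $G^\sigma$ is the convolution of the $Q_a P_{q_a}$, on which each $\lam_i$ runs through a complete residue system modulo $Q$. So by \eqref{eq:sums}, $E$ is a $1$-tile over $O$.

\subsubsection{}
We claim that any two tiles $E, E'$ of this form over the same orbit are linked, with a uniform constant. By Lemma \ref{lem:transfer}, applied with $W = W'$, we are free to change the labellings. Since $\Gam = \Lam^1 + \dots + \Lam^n$, Lemma \ref{lem:link}(iii) lets us assume that the origins satisfy $o - o' \in \Lam^a$ for one index $a$. The two roundings are arbitrary.

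Write $\sigma = (\tau, s)$ with $s = \sigma_a$. Then $G^\sigma = G^\tau * Q_a G^{q_a,s}$, where $G^\tau$ has order $k \ge 2^{n-1}$. For each $\tau$ consider
\[
X_\tau = (Q_a G^{q_a,2})[V_{2k}] + (Q_a G^{q_a,3})[V_{3k}].
\]
This is a $k$-tile over $o + \Lam^a = o' + \Lam^a$, a finite union of cosets of $Q_a \Gam$. Restrict $X_\tau$ to one of these cosets and dilate by $1/Q_a$. By \eqref{eq:crt}, the result is a tile of the form \eqref{eq:X} with $q = q_a$. Hence by \eqref{eq:n} and Proposition \ref{prop:prime}, the labellings can be chosen so that $X_\tau$ is linked, with a uniform constant, to the tile $X'_\tau$ defined in the same way for $E'$.

On each $L_i$-line meeting $o + \Lam$, each of the $s$ values of the label now occurs at $k$ points of $V_{sk}$. Enumerate these $k$ points by the label set of $G^\tau$. This produces a labelling of $V_{sk}$ for $G^\sigma$. Each point of $X_\tau$ comes from a point of $V_{2k}$ or $V_{3k}$, and we let it inherit the new part of the label.

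The points of $X_\tau$ for which the $i$-th coordinate of the inherited label has a given value, have the same sums on $L_i$-lines as a $1$-tile over $o + \Lam^a$. Indeed, on each $L_i$-line meeting $o + \Lam$ they come from one point with each old label, so the computation \eqref{eq:sums} applies. Thus the inherited labels form a labelling of $X_\tau$ for $G^\tau$, and \eqref{eq:E} becomes
\[
E = \sum_\tau G^\tau [X_\tau].
\]
The same holds for $E'$. The claim now follows from Lemmas \ref{lem:transfer} and \ref{lem:link}(ii).

\subsubsection{}
It remains to choose the tiles in a Borel way, starting from a base point. Regard a rounding on $x + \Gam$ as an element $g$ of the compact space $([0,1]^\nu)^\Gam$. The pairs $(x,g)$ form a closed set, whose sections are nonempty and compact. Such a set contains the graph of a Borel function \cite[Theorem 18.18]{Kec95}.

Given $x$, take $o = x$. Use this Borel function at the points $(x + \gam)/Q$, where $\gam$ runs through fixed representatives of $\Gam/Q\Gam$, to define the rounding. On each line assign the labels in lexicographic order of the points. The resulting tiles $E_x$ satisfy the hypotheses of Proposition \ref{prop:glue}, and Theorem \ref{thm:main} follows. \qed

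\begin{remark*}
The second condition in \eqref{eq:rank} was used only for Lemma \ref{lem:round}(ii), which is not needed to define the tiles \eqref{eq:E}. Hence the first condition alone gives a bounded, possibly non-measurable, common fundamental domain.
\end{remark*}

\section{Lattices with no bounded measurable common fundamental domain}\label{s:neg}

\subsection{}
The theorem of Croft and Beck quoted in the introduction concerns all the rotations of $\Z^2$ at once. Any two rotations have a bounded measurable common fundamental domain by \cite{GK26}, and so does almost every finite family of rotations by Theorem \ref{thm:main}. We now show that four suitable rotations do not. In the nonexistence statements below, a fundamental domain is only required to meet almost every coset exactly once.

\begin{theorem}\label{thm:rot}
The four lattices obtained by rotating $\Z^2$ through the angles $0$, $\pi/3$, $2\pi/3$ and $\arccos(1/7)$ have a bounded common fundamental domain, but no bounded measurable one. Any two of them meet only at the origin.
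\end{theorem}

\subsection{Proof of Theorem \ref{thm:rot}}
Identify $\R^2$ with $\C$. The lattices are $L_j = p_j \Z[i]$, where
\[
p_1 = 1, \quad p_2 = \frac{1 + \sqrt{-3}}2, \quad p_3 = \frac{-1 + \sqrt{-3}}2, \quad p_4 = \frac{1 + 4\sqrt{-3}}7 .
\]
No ratio $p_j/p_k$ with $j \ne k$ lies in $\Q(i)$. So the pairwise intersections are trivial, and a bounded domain exists by the remark above.

The group $\Gam = \sum L_j$ has rank $4$, is dense in $\C$, and lies in $\Q(i, \sqrt3)$. Let $\gam \mapsto \gam'$ be the automorphism of this field that fixes $i$ and changes the sign of $\sqrt3$. The pairs $(\gam, \gam')$, $\gam \in \Gam$, form a lattice in $\C^2$.

The numbers $s_j = p'_j/p_j = \overline{p_j}/p_j$ are distinct elements of $\Q(\sqrt{-3})$ of modulus $1$. Put $c_j = \prod_{k \ne j} (s_j - s_k)^{-1}$. Taking third divided differences of $1, s, s^2$ and $1/s$, we get
\begin{equation}\label{eq:c}
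\sum c_j = \sum c_j s_j = \sum c_j s_j^2 = 0, \qquad \sum c_j \overline{s_j} = -\frac1{s_1 s_2 s_3 s_4} \ne 0 .
\end{equation}
Since the $c_j$ lie in an imaginary quadratic field, there is a lattice $\Omega \sbt \C$ containing all the numbers $2\pi i c_j$. Thus $c_j \log w$ is a well defined element of $\C/\Omega$ for $w \ne 0$.

\subsubsection{}
Suppose that $E$ is a bounded measurable common fundamental domain. We restrict $x$ to a $\Gam$-invariant set of full measure, on which
\[
\Gam_x = \{\gam \in \Gam : x + \gam \in E\}
\]
is a system of representatives of $\Gam/L_j$ for each $j$. The points $\gam'$, $\gam \in \Gam_x$, form a cut-and-project set with the bounded window $E - x$. In particular they are uniformly discrete.

The map $\lam_j(\gam) = \gam' - s_j \gam$ is $\Z[i]$-linear on $\Gam$. Its kernel contains $L_j$ with some finite index $n_j$, and its image is a lattice $M_j = m_j \Z[i]$. As $\gam$ runs through $\Gam_x$, the point
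\begin{equation}\label{eq:pts}
\gam' - s_j (x + \gam) = \lam_j(\gam) - s_j x
\end{equation}
runs $n_j$ times through $M_j - s_j x$. It stays within a bounded Euclidean distance of $\gam'$. Comparing densities, we find that $\theta = \pi n_j / |m_j|^2$ does not depend on $j$.

For $w$ outside the four sets $M_j - s_j x$, define
\[
\Theta_x(w) = \sum_{\gam \in \Gam_x} \ \sum_{j=1}^4 c_j \log \big( w - \gam' + s_j (x + \gam) \big) \in \C/\Omega .
\]
By \eqref{eq:c}, when $|w - \gam'|$ is large the inner sum has a representative which is $O(|w - \gam'|^{-3})$. Hence the series converges. Its sum is measurable in $(x,w)$, is locally holomorphic in $w$, and satisfies
\begin{equation}\label{eq:theta}
\Theta_{x + \gam}(w - \gam') = \Theta_x(w), \quad \gam \in \Gam.
\end{equation}
The derivative $d\Theta_x/dw$ is meromorphic, and for every $\varepsilon > 0$ it is bounded outside the $\varepsilon$-neighborhood of the points \eqref{eq:pts}.

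\subsubsection{}
We compare $\Theta_x$ with an explicit function. Let $\sigma$ be the Weierstrass sigma function of $\Z[i]$, and put $\tau_j(w) = \sigma(w/m_j)^{n_j}$. This entire function has zeros of order $n_j$ on $M_j$ and no others, and
\begin{equation}\label{eq:sigma}
\tau_j(w + m) = \pm \tau_j(w) \exp \big( \theta \, \overline m \, (w + m/2) \big), \quad m \in M_j.
\end{equation}
Let
\[
\Psi_x(w) = \sum_{j=1}^4 c_j \log \tau_j(w + s_j x) \in \C/\Omega .
\]
By \eqref{eq:sigma}, the logarithmic derivative of $\tau_j$ differs from $\theta \overline w$ by an $M_j$-periodic function. Since $\sum c_j = 0$, it follows that $d\Psi_x/dw$ is also bounded outside the $\varepsilon$-neighborhood of the points \eqref{eq:pts}.

The two derivatives have the same principal parts, so their difference is entire. For small $\varepsilon$, each component of the $\varepsilon$-neighborhood is a union of at most four discs. By the maximum principle and Liouville's theorem, the difference is constant. Therefore
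\begin{equation}\label{eq:ab}
\Theta_x(w) = \Psi_x(w) + a(x) w + b(x),
\end{equation}
where $a(x) \in \C$ and $b(x) \in \C/\Omega$ are measurable functions.

\subsubsection{}
Put $\kappa = \theta \sum c_j \overline{s_j} \ne 0$. From \eqref{eq:c} and $|s_j| = 1$ we have
\[
\theta \sum c_j \overline{\lam_j(\gam)} = -\kappa \overline\gam, \qquad \sum c_j s_j \overline{\lam_j(\gam)} = 0 .
\]
Hence \eqref{eq:sigma}, with $m = -\lam_j(\gam)$, gives
\[
\Psi_{x + \gam}(w - \gam') = \Psi_x(w) + \kappa \overline\gam w + C_\gam,
\]
where $C_\gam$ depends on neither $x$ nor $w$. We combine this with \eqref{eq:theta} and \eqref{eq:ab}. The coefficients of $w$ give $a(x + \gam) = a(x) - \kappa \overline\gam$. As $\Gam$ is dense, $a(x) + \kappa \overline x$ is constant a.e. The remaining terms then give
\[
b(x + \gam) - b(x) = a(x + \gam) \gam' - C_\gam = -\kappa \gam' \overline x + \widetilde C_\gam \quad \text{a.e.},
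\]
with another constant $\widetilde C_\gam$.

Let $\chi$ be a nontrivial character of $\C/\Omega$ and let $F = \chi \circ b$. Then
\[
\Big| \int_{B_1} F(x + \gam) \overline{F(x)} \, dx \Big| = \Big| \int_{B_1} \chi(-\kappa \gam' \overline x) \, dx \Big|, \quad \gam \in \Gam.
\]
Let $\gam \to 0$ in $\C$ through nonzero elements of $\Gam$. The left-hand side tends to $\pi$, by continuity of translation in $L^1$. But $|\gam'| \to \infty$, so the right-hand side tends to $0$ by the Riemann--Lebesgue lemma. This contradiction proves the theorem. \qed

\begin{remark*}
The proof is unchanged if $E$ is a measurable multiset with bounded support. By Fubini's theorem, it follows that the lattices $L_j \times \Z^{d-2}$ have no bounded measurable common fundamental domain in $\R^d$. So in no dimension $d \ge 2$ can $d+3$ be replaced by $d+2$ in \eqref{eq:rank}.
\end{remark*}

\subsection{Three lattices}
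When the rank drops to $d+1$, an obstruction appears already for three lattices. It is a parity obstruction, of the kind found by Laczkovich \cite{Lac88} for measurable matchings.

\begin{theorem}
There are three pairwise incommensurable lattices of the same volume in $\R^4$ which have a bounded common fundamental domain, but no bounded measurable one.
\end{theorem}

\begin{proof}
Let $H_1, H_2, H_3$ consist of the $(a,b) \in \Z^2$ for which $a$, $b$, $a+b$ respectively is even. Let $\al$ be irrational, let $(\al_1, \al_2, \al_3) = (0, \al, -\al)$, and put
\[
L_j = H_j \times \big( \Z (1,0) + \Z (\al_j, 1) \big).
\]
These lattices preserve the fractional parts of the first, second and fourth coordinates. Fix these fractional parts, and work modulo the common subgroup $2\Z \times 2\Z \times \Z \times \{0\}$. A point is then described by $(a,b,x,n) \in (\Z/2\Z)^2 \times \T \times \Z$, and the three lines through it are specified by
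\[
(a, x), \qquad (b, x - n\al), \qquad (a + b, x + n\al).
\]

By the axiom of choice there is $\eta : \T \to \Z/2\Z$ with $\eta(x + \al) = \eta(x) + 1$. The conditions $b = \eta(x)$, $n \in \{0,1\}$ and $n \equiv a + b \pmod 2$ select exactly one point on each line. This gives a bounded common fundamental domain.

Suppose that there were a bounded measurable one. By Fubini's theorem, we would get measurable integer valued functions $\varphi_{a,b,n}$ on $\T$, only finitely many of them nonzero, such that a.e.
\[
\sum_{a=1} \varphi_{a,b,n}(x) = \sum_{b=1} \varphi_{a,b,n}(x + n\al) = \sum_{a+b=1} \varphi_{a,b,n}(x - n\al) = 1.
\]
Here each sum runs over all triples $(a,b,n)$ satisfying the stated condition. Every triple with $(a,b) \ne (0,0)$ occurs in exactly two of the sums. Adding the three equations, we obtain a measurable $\psi : \T \to \Z$ with $\psi(x + \al) - \psi(x) \equiv 1 \pmod 2$ a.e. Then $(-1)^\psi$ is nonconstant and invariant under the rotation by $2\al$, which contradicts ergodicity.
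\end{proof}

We do not know whether three lattices of the same volume must have a bounded measurable common fundamental domain when they satisfy only the first condition in \eqref{eq:rank}.

\begin{thebibliography}{EGKL25}

\bibitem[Bec89]{Bec89}
J. Beck, On a lattice-point problem of H. Steinhaus.
Studia Sci. Math. Hungar. \textbf{24} (1989), 263--268.

\bibitem[CM21]{CM21}
N. Chandgotia, T. Meyerovitch, Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond.
Proc. Lond. Math. Soc. (3) \textbf{123} (2021), 231--312.

\bibitem[CS22]{CS22}
T. Cie\'sla, M. Sabok, Measurable Hall's theorem for actions of abelian groups.
J. Eur. Math. Soc. \textbf{24} (2022), 2751--2773.

\bibitem[Cro82]{Cro82}
H. T. Croft, Three lattice-point problems of Steinhaus.
Quart. J. Math. Oxford (2) \textbf{33} (1982), 71--83.

\bibitem[EGKL25]{EGKL25}
M. M. Etkind, S. Grepstad, M. N. Kolountzakis, N. Lev, Bounded remainder sets, bounded distance equivalent cut-and-project sets, and equidecomposability.
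arXiv preprint, November 2025.

\bibitem[GJKS24]{GJKS24}
S. Gao, S. Jackson, E. Krohne, B. Seward, Borel combinatorics of abelian group actions.
arXiv preprint, 2024.

\bibitem[GJ73]{GJ73}
J. E. Graver, W. B. Jurkat, The module structure of integral designs.
J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem[GK26]{GK26}
S. Grepstad, M. N. Kolountzakis, Bounded common fundamental domains for two lattices.
Adv. Math. \textbf{487} (2026), Paper No. 110776.

\bibitem[HW01]{HW01}
D. Han, Y. Wang, Lattice tiling and the Weyl--Heisenberg frames.
Geom. Funct. Anal. \textbf{11} (2001), 742--758.

\bibitem[JM02]{JM02}
S. Jackson, R. D. Mauldin, On a lattice problem of H. Steinhaus.
J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem[Kec95]{Kec95}
A. S. Kechris, Classical descriptive set theory.
Springer-Verlag, 1995.

\bibitem[Kee14]{Kee14}
P. Keevash, The existence of designs.
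Preprint, arXiv:1401.3665.

\bibitem[Kol97]{Kol97}
M. N. Kolountzakis, Multi-lattice tiles.
Internat. Math. Res. Notices 1997, no. 19, 937--952.

\bibitem[KW99]{KW99}
M. N. Kolountzakis, T. Wolff, On the Steinhaus tiling problem.
Mathematika \textbf{46} (1999), 253--280.

\bibitem[Lac88]{Lac88}
M. Laczkovich, Closed sets without measurable matching.
Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

\bibitem[Lai26]{Lai26}
K. Lai, Common tiling functions with small support.
Preprint, arXiv:2608.24879.

\bibitem[LN97]{LN97}
R. Lidl, H. Niederreiter, Finite fields, 2nd edition.
Cambridge University Press, 1997.

\bibitem[LS26]{LS26}
M. Loukaki, E. Spyridakis, Three subgroup common transversal in abelian groups.
Preprint, arXiv:2606.14319.

\bibitem[MU17]{MU17}
A. S. Marks, S. T. Unger, Borel circle squaring.
Ann. of Math. (2) \textbf{186} (2017), 581--605.

\bibitem[Spy26]{Spy26}
E. Spyridakis, Bounded and measurable common fundamental domains for two lattices.
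Preprint, arXiv:2602.23480.

\bibitem[Wil72]{Wil72}
R. M. Wilson, Cyclotomy and difference families in elementary abelian groups.
J. Number Theory \textbf{4} (1972), 17--47.

\bibitem[Wil74]{Wil74}
R. M. Wilson, Constructions and uses of pairwise balanced designs.
Math. Centre Tracts \textbf{55} (1974), 18--41.

\end{thebibliography}
\end{document}
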